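\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ii}{{\rm i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Weak-strong uniqueness without growth conditions]
{On weak-strong uniqueness for nonlinear wave and Schr\"odinger equations without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35L71, 35Q55, 35A02, 35D30}
\keywords{Supercritical wave equation, supercritical Schr\"odinger equation, weak-strong uniqueness, renormalized solutions.}

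\maketitle

\section{Introduction}

Struwe \cite{St06} showed that a smooth solution of a wave or Schr\"odinger equation with a coercive nonlinearity of polynomial type is unique among the distribution solutions that obey the energy inequality. Majdoub and Masmoudi \cite{MM} went beyond polynomial growth, under structural conditions on the nonlinearity $f$ and its potential $F$. For the scalar wave equation they need either $uf(u)\ge0$, or $F(u)\ge-C|u|^2$ together with $|f(u)|\le C|u|^q$, $q<\frac{2d}{d-2}$. For the Schr\"odinger equation the first alternative becomes a condition that allows the growth ${\rm e}^{|u|}$ but not ${\rm e}^{|u|^2}$.

The purpose of this paper is to remove these conditions. We prove weak-strong uniqueness for both equations, and for systems, whenever $F$ is bounded from below by an energy-subcritical power, however fast it grows or oscillates. For the wave equation we also go past this lower bound: the result covers \emph{focusing} powers of any degree and, in the scalar case, every polynomial nonlinearity. Finally, we construct global solutions in the uniqueness class for all potentials $F\ge-C|u|^2$, gauge invariant in the Schr\"odinger case.\\

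Up to the energy-critical exponent, uniqueness can be studied in the energy space itself. See \cite{GV} for subcritical waves, \cite{St99,MP} for critical waves under energy inequalities, and \cite{CHS} for the defocusing energy-critical Schr\"odinger equation in dimensions three and four, where no energy inequality is needed. In the supercritical range, D'Ancona \cite{DA1,DA2} adapted Struwe's theorem to defocusing powers outside a ball. We know of no earlier work that relaxes the hypotheses of \cite{MM} on the nonlinearity.\\

The method of \cite{St06,MM} expands the energy of the weak solution $v$ around the strong solution $u$. The remainder contains $f(v)\cdot\partial_tu$, and the conditions on $f$ serve to control this term where $v$ is large. We replace $v$ by a compactly supported function of $v$ in the linear term of the expansion. Large values of $f$ then never occur, at the cost of a term quadratic in first derivatives. Such a cut-off was used by Fischer \cite{F17} in the relative entropy of reaction-diffusion systems, and our removal of defect measures in the Appendix follows \cite{F15}. Both belong to the theory of renormalized solutions \cite{DL,DMOP}. When the energy is not coercive we add a weighted virial inequality, in the spirit of the concavity method of \cite{Lev,KLP}. A truncated virial identity already appears, for the defocusing case, in \cite[Proposition 2.5]{MM}.\\

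Section 2 deals with wave equations and Section 3 with Schr\"odinger equations. Global existence is proved in the Appendix.

Throughout, $d\ge2$, $2^*=\frac{2d}{d-2}$ ($2^*=\infty$ if $d=2$), $Q_T=(0,T)\times\R^d$, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. The symbols $\int$ and $\iint$ without a domain refer to $\R^d$ and $Q_T$, and $F_+=\max(F,0)$. On the target space ($\R^m$ or $\C^m$) we fix a smooth radial function $0\le\eta\le1$, equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. We set
\begin{equation}\label{cut}
\eta_\lambda(z)=\eta(z/\lambda),\qquad \beta_\lambda(z)=\eta_\lambda(z)z,\qquad\text{so that}\qquad
|\beta_\lambda'|\le C,\quad|\nabla\eta_\lambda|+|\beta_\lambda''|\le\frac C\lambda .
\end{equation}
If $2<q<2^*$ and $\|w\|_{H^1}\le M$, then writing $\|w\|_q^q=\|w\|_q^{q-2}\|w\|_q^2$ and using the Gagliardo--Nirenberg inequality we get
\begin{equation}\label{GN}
\|w\|_q^q\le\varepsilon\|\nabla w\|_2^2+C(\varepsilon,M)\|w\|_2^2\qquad\text{for all }\varepsilon>0.
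\end{equation}

\section{Nonlinear Wave Equations}

Let $F\in C^1(\R^m;\R)$ have a locally Lipschitz gradient $f$, with $F(0)=0$ and $f(0)=0$. We study the system
\begin{equation}\label{wave}
\partial_t^2u-\Delta u+f(u)=0,\qquad u:[0,T]\times\R^d\to\R^m .
\end{equation}
Two situations are of main interest. In both, $K\ge0$ and $2<q<2^*$ are constants. The first ({\sf potential bounded from below}) is
\begin{equation}\label{A}
F(z)\ge-K|z|^q\qquad\text{for }|z|\ge1 .
\end{equation}
The second ({\sf focusing case}) is that, for some $\kappa>2$,
\begin{equation}\label{B}
z\cdot f(z)\le\kappa F(z)+K|z|^q\qquad\text{for }|z|\ge1 .
\end{equation}
We treat them together by assuming that there are $b\in C^1(\R^m;\R^m)$ with $b(0)=0$ and constants $\theta,\delta\ge0$ such that
\begin{equation}\label{H}
\sup_z|b'(z)-\theta I|\le\delta,\qquad\theta+3\delta<\tfrac12,\qquad
b(z)\cdot f(z)\le F(z)+K|z|^q\quad\text{for }|z|\ge1 .
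\end{equation}
Here $|\cdot|$ is the operator norm on matrices.

Each of the two hypotheses of \cite{MM} implies \eqref{A}. The potential ${\rm e}^{|z|^2}\sin^2({\rm e}^{|z|^2}-1)$ satisfies \eqref{A} and neither of them. Condition \eqref{B} holds for $F=-|z|^{p+1}/(p+1)$ with any $p>1$, for $F=1-{\rm e}^{|z|^2}$, and for every positively homogeneous $F$ of degree greater than $2$, whatever its sign.

We write $\Box=\partial_t^2-\Delta$ and $\D u=(\partial_tu,\nabla u)$. A dot denotes the Euclidean product, while
$\langle\D u,\D\varphi\rangle=\nabla u\cdot\nabla\varphi-\partial_tu\cdot\partial_t\varphi$. The energy is
$$E(u(t))=\int\Big(\frac12|\D u(t)|^2+F(u(t))\Big)dx .$$

\begin{defi}\label{defW}\quad
\begin{itemize}
\item A \emph{strong solution} is a distribution solution $u$ of \eqref{wave} such that $(u,\partial_tu)\in C([0,T];H^1\times L^2)$ and $u,\partial_tu\in L^\infty(Q_T)$.
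\item A \emph{weak solution} is a function $v$ with the following properties. The pair $(v,\partial_tv)$ is weakly continuous from $[0,T]$ to $H^1\times L^2$. We have $F(v(0))\in L^1(\R^d)$, $F(v)\in L^1(Q_T)$ and $E(v(t))\le E(v(0))$ for almost every $t$. Finally,
\begin{equation}\label{R}
\iint\big(\langle\D v,\D\varphi\rangle+f(v)\cdot\varphi\big)\,dx\,dt=0
\end{equation}
for every \emph{admissible} $\varphi$, that is, every $\varphi\in H^1_0(Q_T)\cap L^\infty(Q_T)$ such that $v$ is essentially bounded on $\{\varphi\ne0\}$.
\end{itemize}
\end{defi}

Note that $f(v)\in L^2(\{\varphi\neq0\})$ for admissible $\varphi$, so \eqref{R} makes sense with no integrability assumption on $f(v)$. The usual weak solutions, and in particular those of \cite{MM}, are included.

\begin{lem}\label{equiv}
Let $v\in H^1(Q_T)$ and $f(v)\in L^1_{loc}(Q_T)$. Then \eqref{R} holds for all admissible $\varphi$ if and only if $v$ solves \eqref{wave} in the sense of distributions.
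\end{lem}

\begin{proof}
Let $v$ be a distribution solution and $\varphi$ be admissible. If $\varphi$ has compact support in $Q_T$, its mollifications converge in $H^1$ and boundedly almost everywhere, which gives \eqref{R}. In general $\varphi$ is the $H^1$ limit of $\zeta_j\varphi$ for suitable cut-offs $\zeta_j\in C_c^\infty(Q_T)$, and we use $f(v)\in L^2(\{\varphi\neq0\})$. Conversely, if $\zeta\in C_c^\infty(Q_T;\R^m)$, the functions $\eta_n(v)\zeta$ are admissible and tend to $\zeta$ in $H^1$ and boundedly almost everywhere.
\end{proof}

Global distribution solutions were constructed by Segal \cite{Seg} for defocusing powers and by Strauss \cite{Str} under the sign condition. For a general potential the energy gives no evident bound on $f(v)$, and this is the reason for Definition \ref{defW}. We show in the Appendix that global weak solutions in this sense exist whenever $F\ge-K|z|^2$. Smooth solutions, on the other hand, can blow up even for scalar defocusing powers, as was recently proved in \cite{CIP}; see also \cite{SWZ}. Our first theorem says that no weak solution can branch off while the strong solution exists.

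\begin{thm}\label{mainW}
Assume \eqref{H}. This is the case if \eqref{A} holds, if \eqref{B} holds, or if $m=1$ and $F$ is a polynomial. Let $u$ be a strong solution and $v$ a weak solution of \eqref{wave} on $[0,T]$, and let $w=v-u$.
\begin{itemize}
\item[(i)] If $u$ and $v$ have the same Cauchy data, then $u=v$ on $[0,T]$.
\item[(ii)] If \eqref{A} holds and $\nabla u\in L^\infty(Q_T)$, then for arbitrary data and all $t\in[0,T]$
$$\|\D w(t)\|_2^2+\|w(t)\|_2^2\le C\Big(\|\D w(0)\|_2^2+\|w(0)\|_2^2+\int_{\{|w(0)|\ge1\}}F_+(v(0))\,dx\Big).$$
The constant depends only on $u$, $F$, $T$ and a bound $M$ for $\sup_t\|v(t)\|_{H^1}$.
\end{itemize}
\end{thm}

\begin{rem}
By finite speed of propagation, a $C^2$ solution with data in $C_c^\infty$ is a strong solution. Negative times are reached by time reversal. Hence Theorem \ref{mainW} contains \cite[Theorem 2.3]{MM}. Condition \eqref{H} forces $F(z)\ge-K|z|^q$ at large critical points of $F$. We do not know what happens for potentials with deeper wells, nor whether the energy inequality can be dropped.
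\end{rem}

We fix some notation for the rest of the section. Let $R\ge1$ bound $|u|$ and $|\partial_tu|$, let $\lambda\ge2R$, and put
$$V=\beta_\lambda(v),\qquad\Omega=\{|v|>\lambda\},\qquad\rho=|\D w|^2+|w|^2+|w|^2|\D u|^2 .$$
Constants $C$ may depend on $u,F,T,M$ and the quantities in \eqref{H}, but not on $\lambda$. Constants $C_\lambda$ may also depend on $\lambda$. On $\Omega$ we have $|w|\ge|v|/2\ge\lambda/2\ge1$. Since $|\D v|\le|\D w|+|\D u|$, it follows that
\begin{equation}\label{pt}
\one_\Omega\big(|\D v|+|\D u|\big)|\D u|\le\frac C\lambda\,\rho,\qquad\one_\Omega\big(1+|\D v|^2\big)\le2\rho .
\end{equation}
As $\Box u=-f(u)\in L^2(Q_T)$, the linear theory gives, for $\varphi\in H^1(Q_T)$ and $t\in[0,T]$,
\begin{gather}
\int_0^t\!\!\int\big(\langle\D u,\D\varphi\rangle+f(u)\cdot\varphi\big)=-\Big[\int\partial_tu\cdot\varphi\Big]_0^t,\label{ueq}\\
\Big[\frac12\|\D u\|_2^2\Big]_0^t=-\int_0^t\!\!\int f(u)\cdot\partial_tu .\label{uen}
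\end{gather}

The proof rests on the truncated relative energy
$$\cE(t)=\int\Big(\frac12|\D v|^2-\D V\cdot\D u+\frac12|\D u|^2+\big(1-\eta_\lambda(v)\big)F(v)\Big)dx .$$
Its growth can be estimated with no assumption at all on $F$ at infinity.

\begin{prop}\label{key}
For $t=0$ and for almost every $t\in(0,T)$,
\begin{gather}
\cE(t)\le\cE(0)+C_\lambda\int_0^t\!\!\int\rho,\label{key1}\\
\Big|\cE(t)-\int\Big(\frac12|\D w|^2+\big(1-\eta_\lambda(v)\big)F(v)\Big)dx\Big|\le\frac C\lambda\int\rho(t)\,dx .\label{key2}
\end{gather}
\end{prop}

\begin{proof}
We have $\frac12|\D v|^2-\D V\cdot\D u+\frac12|\D u|^2=\frac12|\D w|^2+(\D v-\D V)\cdot\D u$, and $|\D v-\D V|\le C\one_\Omega|\D v|$. So \eqref{key2} follows from \eqref{pt}.

For $\zeta\in C_c^\infty(Q_T;\R^m)$ the function $\beta_\lambda'(v)^{\top}\zeta$ is admissible. Using it in \eqref{R}, we find
\begin{equation}\label{boxV}
\Box V=G:=\beta_\lambda''(v)[\partial_tv,\partial_tv]-\sum_{j=1}^d\beta_\lambda''(v)[\partial_jv,\partial_jv]-\beta_\lambda'(v)f(v).
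\end{equation}
Here $G\in L^\infty(0,T;L^1+L^2)$, because $|\beta_\lambda'(z)f(z)|\le C_\lambda|z|$. Moreover $\D V=\beta_\lambda'(v)\D v$ is weakly continuous in $L^2$, because $v$ is Lipschitz with values in $L^2$. We claim that
\begin{equation}\label{cross}
\Big[\int\D V\cdot\D u\Big]_0^t=\int_0^t\!\!\int\big(G\cdot\partial_tu-\partial_tV\cdot f(u)\big).
\end{equation}
Let a superscript $\varepsilon$ denote mollification in $x$. Then $u^\varepsilon\in C^2([0,T];H^s)$ for all $s$, $\Box u^\varepsilon=-f(u)^\varepsilon$, and $\partial_t^2V\in L^\infty(0,T;H^{-d})$. The product rule gives \eqref{cross} with $u^\varepsilon$ and $f(u)^\varepsilon$ in place of $u$ and $f(u)$. We can let $\varepsilon\to0$, since $\partial_tu^\varepsilon\to\partial_tu$ in $L^2$ and boundedly almost everywhere.

The function $\widetilde F=\eta_\lambda F$ has a Lipschitz gradient $\widetilde f$ vanishing at $0$. Hence $[\int\widetilde F(v)]_0^t=\int_0^t\int\widetilde f(v)\cdot\partial_tv$. Now
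$$\cE=E(v)-\int\widetilde F(v)-\int\D V\cdot\D u+\frac12\|\D u\|_2^2 .$$
The energy inequality, \eqref{uen} and \eqref{cross} therefore yield
$$\cE(t)-\cE(0)\le\int_0^t\!\!\int\Big(-\widetilde f(v)\cdot\partial_tv-G\cdot\partial_tu+\partial_tV\cdot f(u)-f(u)\cdot\partial_tu\Big).$$
Outside $\Omega$ we have $\widetilde f(v)=f(v)=-G$ and $\partial_tV=\partial_tv$. There the integrand equals $-(f(v)-f(u))\cdot\partial_tw\le C_\lambda\rho$. On $\Omega$ it is at most $C_\lambda(1+|\D v|^2)$, and \eqref{pt} gives \eqref{key1}.
\end{proof}

Next we check the first assertion of the theorem.

\begin{lem}
Condition \eqref{H} holds under \eqref{A}, under \eqref{B}, and when $m=1$ and $F$ is a polynomial.
\end{lem}

\begin{proof}
Take $b=0$ in the first case and $b(z)=z/\kappa$ in the second. Let $F$ be a polynomial with leading term $az^N$. If $N\le2$, then \eqref{A} holds. If $N\ge3$, set $s(z)=z$ for $N$ even and $s(z)=\sqrt{1+z^2}-1$ for $N$ odd. Take
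$$b(z)=\frac zN-\delta\,{\rm sign}(a)\,s(z),\qquad\theta=\frac1N,\qquad0<3\delta<\frac12-\frac1N .$$
Then $|b'-\theta|\le\delta$ and $bf-F=-(\delta N|a|+o(1))|z|^N$ as $|z|\to\infty$. So $bf-F$ is bounded from above.
\end{proof}

Although $\nabla u$ need not be bounded, the equation controls the last term of $\rho$.

\begin{lem}\label{cacc}
If $w(0)=0$, then $\displaystyle\int_0^t\!\!\int\rho\le C\int_0^t\big(\|\D w\|_2^2+\|w\|_2^2\big)\,ds$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Let $Z(t)$ be the integral on the right, so that $\|w(t)\|_2^2\le Z(t)$. Put $h=\min(|w|,L)$ and use \eqref{ueq} with $\varphi=h^2u\in H^1(Q_T)$. Since $u$, $\partial_tu$ and $f(u)$ are bounded and $|\D h|\le|\D w|$, we obtain
$$\int_0^t\!\!\int h^2|\nabla u|^2\le C\int_0^t\!\!\int h|\nabla u||\nabla w|+CZ(t)+C\|w(t)\|_2^2\le\frac12\int_0^t\!\!\int h^2|\nabla u|^2+CZ(t).$$
The left side is finite. We absorb the first term on the right and let $L\to\infty$.
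\end{proof}

\begin{proof}[Proof of Theorem \ref{mainW}]
We start with (ii), where $\rho\le C(|\D w|^2+|w|^2)$. By \eqref{A} we have $(1-\eta_\lambda(v))F(v)\ge-2^qK|w|^q$. By \eqref{key2} and \eqref{GN}, we can fix $\lambda$ so large that $\cE\ge\frac14\|\D w\|_2^2-C\|w\|_2^2$. By \eqref{key2} again, $\cE(0)$ is bounded by the right side of the inequality in (ii). Also $\|w(t)\|_2^2\le\|w(0)\|_2^2+\int_0^t\int\rho$. Then \eqref{key1} and Gronwall's lemma give (ii) for almost every $t$, and weak continuity gives it for all $t$.

We turn to (i), where $\cE(0)=0$ but $\cE$ may not be coercive. Let $k\ge3$ be a second large parameter, on which no constant $C$ or $C_\lambda$ will depend. Set
$$\omega(t)=(T-t)^k,\qquad A=\iint\omega|\D w|^2 .$$
Since $w(0)=0$, an integration by parts gives
$$(k-1)\iint(T-t)^{k-2}|w|^2=2\iint(T-t)^{k-1}w\cdot\partial_tw .$$
By the Cauchy--Schwarz inequality, $\iint(T-t)^{k-2}|w|^2\le\frac4{(k-1)^2}\iint\omega|\partial_tw|^2$. Consequently
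\begin{equation}\label{hardy}
\iint\omega|w|^2\le\frac C{k^2}A,\qquad\iint|\omega'||w||\partial_tw|\le\frac{2k}{k-1}\iint\omega|\partial_tw|^2 .
\end{equation}
We multiply the inequality of Lemma \ref{cacc} by $-\omega'\ge0$, integrate over $(0,T)$, and use \eqref{hardy}. This gives the first of the bounds
\begin{equation}\label{rho}
\iint\omega\rho\le CA,\qquad\int_0^T\omega(t)\Big(\int_0^t\!\!\int\rho\Big)dt\le\frac T{k+1}\iint\omega\rho\le\frac CkA ,
\end{equation}
and the second follows from Fubini's theorem. Integrating \eqref{key1} and \eqref{key2} against $\omega$, we deduce
\begin{equation}\label{first}
\frac12A+\iint\omega\big(1-\eta_\lambda(v)\big)F(v)\le\Big(\frac C\lambda+\frac{C_\lambda}k\Big)A .
\end{equation}
The potential term is controlled by the following virial inequality, proved below.

\begin{lem}\label{virial}
If \eqref{H} holds and $w(0)=0$, then
$$-\iint\omega\big(1-\eta_\lambda(v)\big)F(v)\le\Big(\theta+3\delta+\frac C\lambda+\frac{C_\lambda}k\Big)A .$$
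\end{lem}

Adding this to \eqref{first} gives
$$\Big(\frac12-\theta-3\delta\Big)A\le\Big(\frac C\lambda+\frac{C_\lambda}k\Big)A .$$
We choose first $\lambda$ and then $k$ large, and conclude that $A=0$. Thus $\D w=0$ on $Q_T$, and $w=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{virial}]
Let $\psi=v-\eta_\lambda(v)u\in H^1(Q_T)$. It equals $w$ outside $\Omega$, it equals $v$ where $|v|\ge2\lambda$, and $\psi(0)=0$. Since $\psi-w=(1-\eta_\lambda(v))u$, we have $|\psi-w|\le R\one_\Omega$ and $|\D\psi-\D w|\le\one_\Omega(|\D u|+\frac C\lambda|\D v|)$. By \eqref{pt},
\begin{equation}\label{psi}
|\psi|\le\Big(1+\frac{2R}\lambda\Big)|w|,\qquad|\D w|\,|\D\psi-\D w|\le\frac C\lambda\rho .
\end{equation}
For $n\ge2\lambda$ put $\varphi_n=\omega\,\eta_n(v)\,b(\psi)$. We have $|b(\psi)|\le(\theta+\delta)|\psi|$, and hence $|b(\psi)||\D\eta_n(v)|\le C\one_{\{|v|>n\}}|\D v|$. So $\varphi_n$ is admissible, and $\varphi_n\to\omega b(\psi)$ in $H^1(Q_T)$. Subtracting \eqref{ueq} from \eqref{R}, we get
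\begin{equation}\label{test}
\iint\langle\D w,\D\varphi_n\rangle+\iint\omega\,\eta_n(v)\,b(\psi)\cdot\big(f(v)-f(u)\big)=0 .
\end{equation}
We claim that
\begin{equation}\label{claim}
b(\psi)\cdot\big(f(v)-f(u)\big)\le\big(1-\eta_\lambda(v)\big)F(v)+C_\lambda|w|^2+2^qK|w|^q .
\end{equation}
If $|v|\le\lambda$, this holds because $\psi=w$ and $f$ is locally Lipschitz. If $\lambda<|v|\le2\lambda$, the terms containing $f$ or $F$ are bounded by $C_\lambda$, and $|w|\ge1$. If $|v|>2\lambda$, then $\psi=v$, and we use \eqref{H} together with $|v|\le2|w|$ and $|b(v)\cdot f(u)|\le C|w|^2$.

We insert \eqref{claim} in \eqref{test} and let $n\to\infty$, which is allowed since $F(v)\in L^1(Q_T)$. This gives
\begin{equation}\label{second}
-\iint\omega\big(1-\eta_\lambda(v)\big)F(v)\le\iint\big\langle\D w,\D(\omega b(\psi))\big\rangle+\iint\omega\big(C_\lambda|w|^2+C|w|^q\big).
\end{equation}
By \eqref{GN} with $\varepsilon=1/\lambda$ and by \eqref{hardy}, the last integral is at most $(C/\lambda+C_\lambda/k)A$. By \eqref{H} and \eqref{psi},
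\begin{align*}
\big\langle\D w,\D(\omega b(\psi))\big\rangle
&=\omega\sum_j\partial_jw\cdot b'(\psi)\partial_j\psi-\omega\,\partial_tw\cdot b'(\psi)\partial_t\psi-\omega'\,\partial_tw\cdot b(\psi)\\
&\le\omega\Big((\theta+\delta)|\nabla w|^2-(\theta-\delta)|\partial_tw|^2+\frac C\lambda\rho\Big)\\
&\qquad+(\theta+\delta)\Big(1+\frac{2R}\lambda\Big)|\omega'||w||\partial_tw| .
\end{align*}
In view of \eqref{hardy} and \eqref{rho}, the integral of this expression is at most
$$(\theta+\delta)\iint\omega|\nabla w|^2+\big(2(\theta+\delta)-(\theta-\delta)\big)\iint\omega|\partial_tw|^2+\Big(\frac C\lambda+\frac Ck\Big)A .$$
Both coefficients are at most $\theta+3\delta$, so the lemma follows from \eqref{second}.
\end{proof}

\section{Nonlinear Schr\"odinger Equations}

We now consider
\begin{equation}\label{nls}
\ii\partial_tu-\Delta u+f(u)=0,\qquad u:[0,T]\times\R^d\to\C^m .
\end{equation}
We regard $\C^m$ as a real Euclidean space, with $a\cdot a'={\rm Re}\sum_l a_l\overline{a'_l}$, and all derivatives in $z$ are real derivatives. In particular $\ii a\cdot a'+a\cdot\ii a'=0$. We assume that $f=\nabla F$, where $F\in C^3(\C^m;\R)$, $F(0)=0$, $f(0)=0$, and
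\begin{equation}\label{AS}
F(z)\ge-K|z|^q\quad\text{for }|z|\ge1,\qquad\text{with }2<q<2^* .
\end{equation}
Gauge invariance is not required. Both hypotheses of \cite[Section 3]{MM} imply \eqref{AS}. So do $F={\rm e}^{|z|^2}-1$, iterated exponentials, and the oscillating example of Section 2, none of which is covered there. The energy is
$$E(u)=\int\Big(\frac12|\nabla u|^2+F(u)\Big)dx .$$

\begin{defi}\label{defS}\quad
\begin{itemize}
\item A \emph{strong solution} is a solution $u\in W^{1,\infty}(0,T;H^\sigma)$ of \eqref{nls}, for some $\sigma>d/2$.
\item A \emph{weak solution} is a weakly continuous map $v:[0,T]\to H^1$ with the following properties. For $t=0$ and almost every $t$, we have $F(v(t))\in L^1$ and $E(v(t))\le E(v(0))$. For every $S\in C_c^\infty(\C^m;\R)$,
\begin{equation}\label{RS}
\partial_tS(v)+\sum_{j=1}^d\partial_j\big(\nabla S(v)\cdot\ii\partial_jv\big)=\sum_{j=1}^dS''(v)[\partial_jv,\ii\partial_jv]+\nabla S(v)\cdot\ii f(v)
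\end{equation}
in the sense of distributions on $Q_T$.
\end{itemize}
\end{defi}

To compare \eqref{RS} with \eqref{nls} we use a chain rule, stated in the generality needed in the Appendix.

\begin{lem}\label{chain}
Let $\Psi,\partial_j\Psi,P_j\in L^2_{loc}(Q_T;\R^N)$ for $1\le j\le d$, let $h\in L^1_{loc}(Q_T;\R^N)$, and let $\mu$ be an $\R^N$-valued measure of finite mass $\|\mu\|$. Suppose that $\partial_t\Psi+\sum_j\partial_jP_j=h+\mu$. Then, for $\Gamma\in C_c^\infty(\R^N)$,
$$\partial_t\Gamma(\Psi)+\sum_j\partial_j\big(\nabla\Gamma(\Psi)\cdot P_j\big)-\sum_j\Gamma''(\Psi)[\partial_j\Psi,P_j]-\nabla\Gamma(\Psi)\cdot h$$
is a measure of mass at most $\|\nabla\Gamma\|_\infty\|\mu\|$.
\end{lem}

\begin{proof}
Mollify $\Psi,P_j,h,\mu$ in $(t,x)$. For the mollified functions the expression equals $\nabla\Gamma(\Psi^\varepsilon)\cdot\mu^\varepsilon$. Its integral against a test function $\zeta$ is at most $\|\nabla\Gamma\|_\infty\|\mu\|\|\zeta\|_\infty$. As $\varepsilon\to0$, we have $\partial_j\Psi^\varepsilon\to\partial_j\Psi$ and $P_j^\varepsilon\to P_j$ in $L^2_{loc}$, and $h^\varepsilon\to h$ in $L^1_{loc}$. Also $\Gamma(\Psi^\varepsilon)$, $\nabla\Gamma(\Psi^\varepsilon)$ and $\Gamma''(\Psi^\varepsilon)$ converge boundedly almost everywhere. So every term converges as a distribution.
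\end{proof}

Let $v\in L^\infty(0,T;H^1)$ and $f(v)\in L^1_{loc}$. Lemma \ref{chain} with $\Psi=v$, $P_j=\ii\partial_jv$, $h=\ii f(v)$ and $\mu=0$ shows that \eqref{nls} implies \eqref{RS}. The converse follows by applying \eqref{RS} to the components of $\beta_n$ and letting $n\to\infty$. Thus Definition \ref{defS} includes the usual weak solutions.

As for waves, smooth solutions of defocusing supercritical equations may blow up \cite{MRRS,BCGS}, while global weak solutions exist under the conditions given in the Appendix. The following result contains \cite[Theorem 3.1]{MM}.

\begin{thm}\label{mainS}
Assume \eqref{AS}. Let $u$ be a strong solution and $v$ a weak solution of \eqref{nls} on $[0,T]$, and let $w=v-u$. Then for all $t\in[0,T]$
$$\|w(t)\|_{H^1}^2\le C\Big(\|w(0)\|_{H^1}^2+\int_{\{|w(0)|\ge1\}}F_+(v(0))\,dx\Big),$$
where $C$ depends only on $u$, $F$, $T$ and a bound $M$ for $\sup_t\|v(t)\|_{H^1}$. In particular $u=v$ if $u(0)=v(0)$.
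\end{thm}

\begin{proof}
We define $R$, $\lambda$, $V$ and $\Omega$ as in Section 2, with the same convention on constants. Note that $u$ conserves energy. Consider the two pairs
$$(y,g)=\big(u,f(u)\big)\qquad\text{and}\qquad(y,g)=\big(\ii\partial_tu,\ \ii f'(u)\partial_tu\big).$$
Each satisfies $\partial_ty=-\ii\Delta y+\ii g$, with $y\in L^\infty(0,T;H^\sigma)\cap C([0,T];L^2)$ and $g\in L^\infty(0,T;L^2\cap L^\infty)$. For some $r>d$ we have $H^{\sigma-1}\subset L^r$ and $H^1\subset L^{2r/(r-2)}$. Hence
\begin{equation}\label{mult}
\int|w|^2|\nabla y|^2\le C\|w\|_{H^1}^2 .
\end{equation}
Since $|w|\ge\lambda/2\ge1$ on $\Omega$, it follows that at almost every time, and at $t=0$ when $y=u$,
\begin{equation}\label{om}
\begin{gathered}
\int\one_\Omega\big(1+|\nabla v|^2+|\nabla y|^2\big)\le C\|w\|_{H^1}^2,\\
\int\one_\Omega|\nabla v||\nabla u|\le\frac C\lambda\|w\|_{H^1}^2 .
\end{gathered}
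\end{equation}
Below, $\mathcal O$ stands for any quantity bounded in absolute value by $C_\lambda\int_0^t\|w\|_{H^1}^2\,ds$.

\medskip
\noindent{\bf Claim.} For both pairs $(y,g)$ and all $t\in[0,T]$,
\begin{equation}\label{star}
\Big[\int(V-u)\cdot y\Big]_0^t=\int_0^t\!\!\int\one_{\Omega^c}\Big(\ii\big(f(v)-f(u)\big)\cdot y+w\cdot\ii g\Big)+\mathcal O .
\end{equation}

Indeed, \eqref{RS} gives $\partial_tV+\sum_j\partial_jP_j=G$, where
$$P_j=\beta_\lambda'(v)\,\ii\partial_jv,\qquad G=\sum_j\beta_\lambda''(v)[\partial_jv,\ii\partial_jv]+\beta_\lambda'(v)\,\ii f(v)\in L^\infty(0,T;L^1+L^2).$$
By Rellich's theorem $v$ is continuous with values in $L^2_{loc}$, so $V$ is weakly continuous in $H^1$. Mollifying $y$ in $x$, as in the proof of \eqref{cross}, we obtain
$$\Big[\int V\cdot y\Big]_0^t=\int_0^t\!\!\int\Big(\sum_j\big(P_j\cdot\partial_jy+\partial_jV\cdot\ii\partial_jy\big)+G\cdot y+V\cdot\ii g\Big).$$
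Outside $\Omega$ the sum over $j$ vanishes, and the integrand is $\ii f(v)\cdot y+v\cdot\ii g$. On $\Omega$ its absolute value is at most $C_\lambda(1+|\nabla v|^2+|\nabla y|^2)$. In the same way, $[\int u\cdot y]_0^t=\int_0^t\int(\ii f(u)\cdot y+u\cdot\ii g)$, with a bounded integrand. Subtracting and using \eqref{om} proves the claim.

\medskip
Define the truncated relative energy
$$\cE=E(v)-E(u)+\int(V-u)\cdot\ii\partial_tu .$$
For the second pair, the integrand in \eqref{star} is
$$\one_{\Omega^c}\big(f(v)-f(u)-f'(u)w\big)\cdot\partial_tu,$$
whose absolute value is at most $C_\lambda|w|^2$. By the energy inequality, for almost every $t$,
\begin{equation}\label{Eup}
\cE(t)\le\cE(0)+\mathcal O .
\end{equation}
Since $\ii\partial_tu=\Delta u-f(u)$, we can also write
$$\cE=\int\Big(\frac12|\nabla w|^2+(\nabla v-\nabla V)\cdot\nabla u+W\Big),\qquad W=F(v)-F(u)-f(u)\cdot(V-u).$$
By Taylor's formula outside $\Omega$, and since $|w|\ge1$ on $\Omega$, we have $|W-\one_\Omega F(v)|\le C_\lambda|w|^2$. Together with \eqref{om}, this gives
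\begin{equation}\label{Eeq}
\Big|\cE-\frac12\|\nabla w\|_2^2-\int\one_\Omega F(v)\Big|\le\frac C\lambda\|w\|_{H^1}^2+C_\lambda\|w\|_2^2 .
\end{equation}
By \eqref{AS}, $\one_\Omega F(v)\ge-2^qK|w|^q$. In view of \eqref{GN}, we may now fix $\lambda$ so large that
\begin{equation}\label{Elow}
\frac14\|w\|_{H^1}^2\le\cE+C_1\|w\|_2^2
\end{equation}
for some constant $C_1$.

We still have to control $\|w\|_2$, and we do so with a truncated relative mass. Let $S$ be a smooth nondecreasing function of $|z|$, equal to $|z|^2/2$ for $|z|\le2\lambda$ and constant for $|z|\ge4\lambda$. Set
$$\cM=\int\Big(S(v)-V\cdot u+\frac12|u|^2\Big)=\int S(v)-\frac12\int|u|^2-\int(V-u)\cdot u .$$
Where $|v|\le2\lambda$, the first integrand equals
$$\frac{\eta_\lambda(v)}2|w|^2+\frac{1-\eta_\lambda(v)}2\big(|v|^2+|u|^2\big)\ge\frac14|w|^2 .$$
Where $|v|>2\lambda$, it lies between $2\lambda^2$ and $C_\lambda$. Therefore
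\begin{equation}\label{Meq}
\frac14\int\min(|w|^2,1)\le\cM\le C_\lambda\|w\|_2^2 .
\end{equation}
Equation \eqref{RS} applies to $S$, which is compactly supported up to a constant. The density $S(v)$, the flux and the right side all belong to $L^\infty(0,T;L^1)$, so we may integrate over $\R^d$. Outside $\Omega$ the right side is $v\cdot\ii f(v)$, and on $\Omega$ its absolute value is at most $C_\lambda(1+|\nabla v|^2)$. Hence
$$\Big[\int S(v)-\frac12\int|u|^2\Big]_0^t=\int_0^t\!\!\int\one_{\Omega^c}\big(v\cdot\ii f(v)-u\cdot\ii f(u)\big)+\mathcal O .$$
Subtracting \eqref{star} for the first pair, we find
\begin{equation}\label{Mup}
\cM(t)-\cM(0)=\int_0^t\!\!\int\one_{\Omega^c}\,w\cdot\ii\big(f(v)-f(u)\big)+\mathcal O=\mathcal O .
\end{equation}

For $L\ge1$, we split according to whether $|w|\le L$. By \eqref{Meq} and \eqref{GN},
$$\|w\|_2^2\le4L^2\cM+L^{2-q}\|w\|_q^q\le4L^2\cM+CL^{2-q}\|w\|_{H^1}^2 .$$
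We fix $L$ so large that the last term can be absorbed in \eqref{Elow}. Then $\frac18\|w\|_{H^1}^2\le\cE+C_2\cM$ with $C_2=4C_1L^2$. By \eqref{Eup} and \eqref{Mup}, for almost every $t$,
$$\frac18\|w(t)\|_{H^1}^2\le\cE(0)+C_2\cM(0)+C\int_0^t\|w\|_{H^1}^2\,ds .$$
The initial terms are bounded by means of \eqref{Eeq} and \eqref{Meq}. Gronwall's lemma and weak continuity finish the proof.
\end{proof}

\begin{rem}
The argument of Lemma \ref{virial} uses $\partial_tv\in L^2$, which is not available here. We leave open the focusing supercritical Schr\"odinger equation.
\end{rem}

\section{Appendix}

We show that the classes of Definitions \ref{defW} and \ref{defS} contain global solutions, with no restriction on the growth or the oscillation of $F$.

\begin{thm}\label{exist}
Let $F$ have the regularity required in Section 2, respectively Section 3, and assume that $F(z)\ge-K|z|^2$ for all $z$. For \eqref{nls}, assume also that $F({\rm e}^{\ii\alpha}z)=F(z)$ for all $\alpha\in\R$. Let $v_0\in H^1$ with $F(v_0)\in L^1$, and for \eqref{wave} let $v_1\in L^2$. Then there is a function $v$ on $[0,\infty)\times\R^d$ with these Cauchy data which is a weak solution on every interval $[0,T]$.
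\end{thm}

These solutions are distribution solutions whenever $f(v)\in L^1_{loc}$, for instance if $|f|\le C(1+|z|^2+|F|)$. We do not claim that $f(v)\in L^1_{loc}$ in general.

\begin{proof}
Let $F_k=\eta_kF$ and $f_k=\nabla F_k$. Then $f_k$ is globally Lipschitz, $f_k=f$ for $|z|\le k$, $|F_k|\le|F|$ and $F_k\ge-K|z|^2$. We use the classical theory for globally Lipschitz nonlinearities \cite{SS}, \cite[Section 3.3]{Caz}. It gives a global solution $v^k$ of the equation with nonlinearity $f_k$ and the given data. This solution is continuous in $H^1\times L^2$ for \eqref{wave} and in $H^1$ for \eqref{nls}. It conserves its energy $E_k$, and for \eqref{nls} also its $L^2$ norm. By dominated convergence, $E_k$ tends to the energy of the data.

We work on a fixed interval $[0,T]$, since a diagonal argument then handles all $T$. In the Schr\"odinger case $v^k$ is bounded in $L^\infty(0,T;H^1)$. In the wave case $\|\D v^k\|_2^2\le C+2K\|v^k\|_2^2$, so Gronwall's lemma bounds $(v^k,\partial_tv^k)$ in $L^\infty(0,T;H^1\times L^2)$.

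\medskip
\noindent{\bf Compactness.} Fix $n$. In the wave case, \eqref{boxV} shows that $\partial_t^2\beta_n(v^k)$ is bounded in $L^\infty(0,T;H^{-d})$ uniformly in $k$. The set $\{|v^k(t)|>n\}$ has measure at most $C/n^2$, so
$$\|\partial_tv^k(t)-\partial_t\beta_n(v^k(t))\|_1\le C/n .$$
Hence $\partial_tv^k$ is equicontinuous in $H^{-d}$. In the Schr\"odinger case, \eqref{RS} bounds $\partial_t\beta_n(v^k)$ in $L^\infty(0,T;H^{-d})$, and $\|v^k(t)-\beta_n(v^k(t))\|_1\le C/n$. Hence $v^k$ is equicontinuous in $H^{-d}$.

By Ascoli's theorem, along a subsequence, $v^k(t)\rightharpoonup v(t)$ in $H^1$ for every $t$. In the wave case also $\partial_tv^k(t)\rightharpoonup\partial_tv(t)$ in $L^2$. The limits are weakly continuous and take the given data.

Let $0\le\chi_r\le1$ be smooth, equal to $0$ for $|x|\le r$ and to $1$ for $|x|\ge2r$, with $|\nabla\chi_r|\le C/r$. We write $o(1)$ for quantities tending to $0$ as $r\to\infty$, uniformly in $k$ and $t$. In the Schr\"odinger case the local conservation of mass gives $\int\chi_r|v^k|^2=o(1)$. In the wave case the local conservation of energy gives
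$$\int\chi_r|\D v^k|^2\le2K\int\chi_r|v^k|^2+o(1).$$
Since also
$$\int\chi_r|v^k(t)|^2\le o(1)+\int_0^t\!\!\int\chi_r\big(|v^k|^2+|\partial_tv^k|^2\big),$$
Gronwall's lemma again gives $\int\chi_r|v^k|^2=o(1)$.

By Rellich's theorem, $v^k(t)\to v(t)$ in $L^2(\R^d)$ for every $t$. Hence $v^k\to v$ in $L^2(Q_T)$ and, along a subsequence, almost everywhere. For each $t$ we apply Fatou's lemma to $F_k(v^k(t))+K|v^k(t)|^2\ge0$, along a further subsequence converging almost everywhere in $x$. With the weak lower semicontinuity of the $L^2$ norm, this gives $F(v)\in L^\infty(0,T;L^1)$ and the energy inequality.

\medskip
\noindent{\bf The wave equation.} Let $\varphi$ be admissible for $v$, and let $k\ge2n$. We test the equation for $v^k$ with $\eta_n(v^k)\varphi\in H_0^1(Q_T)$. By \eqref{cut},
$$\Big|\iint\eta_n(v^k)\big(\langle\D v^k,\D\varphi\rangle+f(v^k)\cdot\varphi\big)\Big|\le\frac Cn\|\varphi\|_{L^\infty}\iint|\D v^k|^2\le\frac Cn .$$
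As $k\to\infty$, we have $\D v^k\rightharpoonup\D v$ weakly in $L^2(Q_T)$, while $\eta_n(v^k)\D\varphi$ and $\eta_n(v^k)f(v^k)$ converge strongly in $L^2(Q_T)$. So the same bound holds for $v$. Letting $n\to\infty$ gives \eqref{R}.

\medskip
\noindent{\bf The Schr\"odinger equation.} Let $S\in C_c^\infty(\C^m;\R)$ be supported in $\{|z|<n\}$, with $n\ge1$. Put $\Psi_n=(\beta_{2n},\eta_n):\C^m\to\C^m\times\R$, so that $|\Psi_n''|\le C/n$. For $k\ge4n$, the function $v^k$ satisfies \eqref{RS} for each component of $\Psi_n$, and the quadratic term has $L^1(Q_T)$ norm at most $C/n$. All the other terms converge as $k\to\infty$. Thus
$$\partial_t\Psi_n(v)+\sum_j\partial_j\big(\Psi_n'(v)\,\ii\partial_jv\big)=\Psi_n'(v)\,\ii f(v)+\mu_n,\qquad\|\mu_n\|\le\frac Cn .$$
Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=0$ and $\chi(1)=1$, and let $\Gamma(a,s)=S(a)\chi(s)$. This function does not depend on $n$, and $\Gamma\circ\Psi_n=S$. Differentiating this identity gives
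\begin{gather*}
\nabla\Gamma(\Psi_n)\cdot\Psi_n'\xi=\nabla S\cdot\xi,\\
\big|\Gamma''(\Psi_n)[\Psi_n'\xi,\Psi_n'\xi']-S''[\xi,\xi']\big|\le\frac Cn|\xi||\xi'| .
\end{gather*}
Lemma \ref{chain}, applied to $\Psi=\Psi_n(v)$, now shows that the two sides of \eqref{RS} differ by a measure of mass at most $C/n$. Since $n$ is arbitrarily large, \eqref{RS} holds.
\end{proof}

\end{document}
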